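\documentclass{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}{\operatorname{cat}}

\title[Topological complexities of $\Z/p$-spheres]
{Equivariant and invariant topological complexity of $\Z/p$-spheres by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Błaszczyk and Kaluba on equivariant and
invariant topological complexity of smooth $\Z/p$-spheres. For semilinear actions we
determine both invariants, including the two cases they left open. For general actions
on $S^n$ we replace their essential homology spheres by a gluing construction, which
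also improves the resulting lower bound from $n-1$ to $2n-5$.
\end{abstract}

\maketitle

\section{Introduction}

A robot whose states form a space $X$ has to be told how to move from any state $x$ to
any state $y$. Unless $X$ is contractible, no rule for doing so is continuous in $(x,y)$.
Farber's \textit{topological complexity} $TC(X)$ counts how many continuous rules, each
defined on an open subset of $X\times X$, are needed \cite{Fa}.

When a group $G$ acts on $X$, this count can be adapted in several ways. The equivariant
topological complexity $TC_G$ of Colman and Grant \cite{CG} asks that the rules commute
with the action. The invariant topological complexity $TC^G$ of Lubawski and
Marzantowicz \cite{LM} allows a jump within an orbit, and in return asks for
$(G\times G)$-equivariance. Both are surveyed in \cite{AC,Gr}.

Błaszczyk and Kaluba \cite{BK} studied these invariants for smooth actions of $G=\Z/p$,
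$p$ a prime, on $S^n$. Our purpose is to prove their results more simply. If the fixed
point set is homeomorphic to $S^k$, $0<k\leq n$, we show (Theorem~\ref{thm:main}) that
\begin{equation}\label{eq:main}
\begin{aligned}
TC_G(S^n)&=\begin{cases}
2, & \text{$k$ and $n$ odd,}\\
3, & \text{otherwise,}
\end{cases}\\
TC^G(S^n)&=\begin{cases}
2, & \text{$k$ odd and $n-k\leq 2$,}\\
3, & \text{otherwise.}
\end{cases}
\end{aligned}
\end{equation}
This contains \cite[Theorems 3.5 and 3.6, Proposition 4.1]{BK} and goes beyond them in two
respects. First, no condition on the complement of the fixed point set is needed when
$k=n-2$. Second, the value of $TC^G$ for $k$ odd and $n-k\in\{1,2\}$ was left open in
\cite{BK} and appears to be new.

The proof in \cite{BK} relies on inequalities for equivariant Lusternik--Schnirelmann
category, on the Lück--Rosenberg existence theorem for equivariant vector fields, and on
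the Grant--Lupton--Oprea classification of spaces with $TC=2$. We use instead three fixed
points, a rotation, and one cup product, respectively. From \cite{BK} we keep the idea of
reading off lower bounds from the fixed point set and the orbit space.

Without a hypothesis on the fixed point set the invariants are unbounded: for $p$ odd and
$n\geq5$, \cite[Proposition 4.5]{BK} gives actions on $S^n$ for which both are at least
$n-1$. That proof needs essential homology spheres, which are obtained from Quillen's plus
construction and theorems of Hausmann--Vogel, Baumslag--Dyer--Miller and
Ratcliffe--Tschantz. We start from a single contractible $4$-manifold and use van Kampen's
theorem. The outcome is the bound $2n-5$, for every prime (Theorem~\ref{thm:large}).

Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:linear} treats linear actions
and Section~\ref{sec:smooth} smooth ones. No result of \cite{BK} is assumed.\medskip

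\noindent\textbf{Notation.} All invariants are non-reduced, as in \cite{BK}. Thus the
Lusternik--Schnirelmann category of the $r$-torus is $\cat(T^r)=r+1$.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ is a finite group and $X$ is a $G$-space. An invariant open subset
of a space with a group action is \textit{compressible} into an invariant subspace $A$ if
its inclusion is equivariantly homotopic to a map with values in $A$. We define all three
complexities in these terms. For the equivalence with the definitions by motion planners,
see \cite[Lemmas 3.5 and 3.8]{LM}.

\subsection{Topological complexity}

For a space $Y$ with no action, $TC(Y)$ is the least size of an open cover of $Y\times Y$
by sets compressible into the diagonal $\Delta(Y)$. We need two basic facts
\cite[Theorems 7 and 8]{Fa}.
\begin{enumerate}
\item[(F1)] For $m\geq1$, $TC(S^m)$ equals $2$ if $m$ is odd and $3$ if $m$ is even.
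\item[(F2)] If $u$, $v$ are cohomology classes of $Y$ with coefficients in a field and
$(u\otimes1-1\otimes u)(v\otimes1-1\otimes v)\neq0$, then $TC(Y)\geq3$.
\end{enumerate}

\subsection{Equivariant topological complexity $TC_G$}

Let $G$ act diagonally on $X\times X$. Then $TC_G(X)$ is the least size of a cover of
$X\times X$ by open sets that are $G$-compressible into $\Delta(X)$. It depends only on
the $G$-homotopy type of $X$ \cite[Theorem 5.2]{CG}. Forgetting the action, or restricting
a compression to $X^G\times X^G$, gives
\begin{equation}\label{eq:lowerE}
\max\{TC(X),\,TC(X^G)\}\leq TC_G(X).
\end{equation}

\subsection{Invariant topological complexity $TC^G$}

Let $G\times G$ act on $X\times X$ coordinatewise, and put
$\daleth(X)=\{(x,gx)\mid x\in X,\ g\in G\}$. Then $TC^G(X)$ is the least size of a cover
of $X\times X$ by open sets that are $(G\times G)$-compressible into $\daleth(X)$. It too
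depends only on the $G$-homotopy type \cite[Proposition 3.25]{LM}. A compression restricts
to $X^G\times X^G$ and descends to $X/G\times X/G$, and in both cases $\daleth(X)$ becomes
the diagonal. Hence
\begin{equation}\label{eq:lowerI}
\max\{TC(X^G),\,TC(X/G)\}\leq TC^G(X).
\end{equation}
Inequalities \eqref{eq:lowerE} and \eqref{eq:lowerI} are due to \cite{CG} and \cite{LM},
respectively.

The next observation applies to either kind of compression.

\begin{lemma}\label{lem:twist}
If $U\subseteq X\times X$ is compressible and $R\colon X\to X$ is $G$-homotopic to the
identity, then $U_R=\{(x,y)\mid(x,Ry)\in U\}$ is compressible.
\end{lemma}

\begin{proof}
Move $(x,y)$ to $(x,Ry)$ by the given homotopy, which is $(G\times G)$-equivariant, and
then apply the compression of $U$.
\end{proof}

\section{Linear spheres}\label{sec:linear}

Let $X=S(V)$ be the unit sphere of an orthogonal representation $V$ of $G$. If $x\in X$
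and the segment from $x$ to a vector $x'\in V$ misses the origin, its radial projection
is a path in $X$ from $x$ to $x'/|x'|$. We refer to following this path as
\textit{sliding $x$ towards $x'$}. Sliding is continuous in $(x,x')$ and commutes with
the action.

\subsection{Arbitrary finite groups}

The usual three-set cover of a product of two spheres works for both invariants at once.

\begin{proposition}\label{prop:three}
If $X^G$ has positive dimension, then $TC_G(X)$ and $TC^G(X)$ belong to $\{2,3\}$.
\end{proposition}

\begin{proof}
Choose distinct fixed points $e_1$, $e_2$, $e_3$. A pair $(x,y)$ involves at most two of
them, so the sets $(X-\{e_i\})\times(X-\{e_i\})$ cover $X\times X$. Sliding both
coordinates towards $-e_i$ compresses the $i$-th set, $(G\times G)$-equivariantly, to a
point of the diagonal. Thus both invariants are at most $3$. They are at least
$TC(X^G)\geq2$ by \eqref{eq:lowerE}, \eqref{eq:lowerI} and (F1).
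\end{proof}

\subsection{Cyclic groups}

From now on $G=\Z/p$. Let $X=S^n$ and $X^G=S^k$ with $0<k\leq n$. Write $V=A\oplus W$,
where $A=V^G$ has dimension $k+1$ and its orthogonal complement $W$ has dimension $n-k$.
The action on $S(W)$ is free.

\begin{thm}\label{thm:E}
If $k$ and $n$ are odd, then $TC_G(X)=2$. Otherwise $TC_G(X)=3$.
\end{thm}

\begin{proof}
If $k$ or $n$ is even, combine \eqref{eq:lowerE}, (F1) and Proposition~\ref{prop:three}.

If both are odd, then $A$ and $W$ are even-dimensional, so $V$ is an orthogonal sum of
planes on which $G$ acts by rotations. (For $p=2$ the generator acts on $W$ as $-1$, and
any splitting into planes will do.) Rotating every plane through the angle $\pi t$ is a
$G$-homotopy from the identity to $R=-\mathrm{id}$. The set $U=\{(x,y)\mid x\neq-y\}$ is
compressed into $\Delta(X)$ by sliding $y$ towards $x$. By Lemma~\ref{lem:twist},
$U_R=\{(x,y)\mid x\neq y\}$ is compressible too, and the two sets cover $X\times X$.
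Proposition~\ref{prop:three} gives the reverse inequality.
\end{proof}

The cover just used is Farber's \cite{Fa}. Equivariant versions of his planners appear in
\cite{GGTX} for the antipodal action and in \cite{BK} for the present one.

\begin{thm}\label{thm:I3}
If $k$ is even or $n-k\geq3$, then $TC^G(X)=3$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:three} only the lower bound is at issue. For $k$ even it follows
from \eqref{eq:lowerI} and (F1).

Let $n-k\geq3$. Then $L=S(W)/G$ is a real projective space or a lens space of dimension at
least $2$, so $H^1(L;\mathbb{F}_p)$ and $H^2(L;\mathbb{F}_p)$ are non-zero. The orbit
space $X/G=S^k*L$ is the $(k+1)$-fold suspension of $L$. It therefore has non-zero mod $p$
classes $u$ and $v$ in degrees $k+2$ and $k+3$. The component of
$(u\otimes1-1\otimes u)(v\otimes1-1\otimes v)$ in bidegree $(k+2,k+3)$ is
$-u\otimes v\neq0$. Now apply (F2) and \eqref{eq:lowerI}.
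\end{proof}

This completes the proof of \cite[Theorems 3.5 and 3.6]{BK}. We turn to the cases not
covered there. One of them, the reflection of an even-dimensional sphere, was considered
in \cite[Example 4.2]{LM}, but the planner proposed there is not well defined when one
endpoint is fixed \cite[Remark 3.7]{BK}; the case is listed as open in \cite{AC}. The
difficulty is that the point of one orbit nearest to a given point need not be unique. We
multiply by a function that vanishes wherever this happens.

\begin{thm}\label{thm:I2}
If $k$ is odd and $n-k\leq2$, then $TC^G(X)=2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:three} it suffices to cover $X\times X$ by two compressible sets.
Identify $G$ with the $p$-th roots of unity, acting by multiplication on $W=0$, on $W=\R$
(so that $p=2$), or on $W=\C$. Write points of $X\subset A\oplus W$ as $x=(a,z)$ and
$y=(b,w)$, and put
\[
\zeta=(\bar zw)^p,\qquad c=|\zeta|+\operatorname{Re}\zeta,\qquad
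U=\{(x,y)\mid a+b\neq0\text{ or }c>0\}.
\]
The function $c\geq0$ and the open set $U$ are $(G\times G)$-invariant.

If $c>0$, then $\zeta\notin(-\infty,0]$. Hence $z,w\neq0$, and exactly one point $z^*$ of
the orbit $Gz$ makes an angle less than $\pi/p$ with $w$. This point depends continuously
on $(z,w)$, and replacing $(z,w)$ by $(gz,hw)$ replaces it by $hz^*$. Define
\[
x'=(a+b,\,cz),\qquad y'=(a+b,\,cz^*),
\]
where $cz^*$ means $0$ if $c=0$. Since $|cz^*|=c|z|$, the map $(x,y)\mapsto(x',y')$ is
continuous. It is $(G\times G)$-equivariant, and on $U$ the vectors $x'$ and $y'$ are
non-zero and lie in one orbit. For $0\leq t<1$ consider
\[
(1-t)y+ty'=\big(b+ta,\ (1-t)w+tcz^*\big).
\]
If $w\neq0$, the second coordinate has positive real inner product with $w$, because
$\pi/p\leq\pi/2$. If $w=0$, then $|b|=1>|ta|$ and the first coordinate is non-zero.
Likewise $(1-t)x+tx'=\big(a+tb,\,(1-t+tc)z\big)$ is non-zero. So sliding $x$ towards $x'$
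and $y$ towards $y'$ compresses $U$ into $\daleth(X)$.

Let $R(b,w)=(-b,\lambda w)$, where $\lambda=e^{i\pi/p}$ if $W=\C$ and $\lambda=1$
otherwise. As $A$ is even-dimensional, $R$ is $G$-homotopic to the identity through
rotations, so $U_R$ is compressible by Lemma~\ref{lem:twist}. Suppose that $(x,y)$ lies in
neither $U$ nor $U_R$. Then $a+b=a-b=0$, so $|z|=|w|=1$. This is impossible for $W=0$. For
$W=\R$ it gives $c=2$, so $(x,y)\in U$ after all. For $W=\C$ the values of $c$ at $(x,y)$
and $(x,Ry)$ are $1+\operatorname{Re}\zeta$ and $1-\operatorname{Re}\zeta$, and these
cannot both vanish. Hence $U\cup U_R=X\times X$.
\end{proof}

\section{Smooth $\Z/p$-spheres}\label{sec:smooth}

To pass from linear to semilinear actions, \cite{BK} quotes \cite[Proposition 5.1]{Sch}.
The familiar collapse map does the job directly, in every codimension. We use the
equivariant Whitehead theorem: a $G$-map between $G$-CW complexes is a $G$-homotopy
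equivalence if it induces a homotopy equivalence of $H$-fixed point sets for every
subgroup $H$ \cite[Section II.2]{tD}. Closed smooth $G$-manifolds are $G$-CW complexes
\cite{Il}.

\begin{thm}\label{thm:main}
Let $G=\Z/p$ act smoothly on $X=S^n$ with fixed point set homeomorphic to $S^k$,
$0<k\leq n$. Then $TC_G(X)$ and $TC^G(X)$ are given by \eqref{eq:main}.
\end{thm}

\begin{proof}
A fixed point has an invariant neighbourhood equivariantly diffeomorphic to the unit disc
$D(E)$ of its tangent representation $E$. Collapsing the complement of the open disc gives
a $G$-map
\[
f\colon X\to D(E)/S(E)\cong S(\R\oplus E).
\]
On fixed point sets, $f$ collapses the complement of an open $k$-disc in $X^G\cong S^k$.
Thus $f$ and $f^G$ are maps of degree $\pm1$ between spheres, and so are homotopy
equivalences. As $G$ has only two subgroups, $f$ is a $G$-homotopy equivalence. Apply
Theorems \ref{thm:E}, \ref{thm:I3} and \ref{thm:I2} to $S(\R\oplus E)$.
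\end{proof}

Once the fixed point set is allowed to be a homology sphere, the invariants can be large.

\begin{thm}\label{thm:large}
For every prime $p$ and every $n\geq5$ there is a smooth action of $G=\Z/p$ on $S^n$, with
non-empty connected fixed point set, such that $TC_G(S^n)$ and $TC^G(S^n)$ are both at
least $2n-5$.
\end{thm}

The proof consists in mapping large tori into the fixed point set. The gluing in the first
lemma is a variation on the classical spinning of manifolds (see \cite{Su}). Corners are
smoothed throughout.

\begin{lemma}\label{lem:torus}
For every $d\geq3$ there are a compact contractible smooth $(d+1)$-manifold $M$ and a
$\pi_1$-injective map $f\colon T^{d-1}\to\partial M$.
\end{lemma}

\begin{proof}
The Brieskorn sphere $\Sigma(2,5,7)$ bounds a compact contractible smooth $4$-manifold
\cite{AK}. It is Seifert fibred over a hyperbolic orbifold, and its fundamental group is a
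central extension of the $(2,5,7)$ triangle group by $\Z$ (see \cite[Section 3]{Sco}). The
central $\Z$ and a lift of an element of infinite order generate a copy of $\Z^2$. Two
commuting loops define a map from $T^2$, which settles the case $d=3$.

Suppose that $M$ and $f$ are given for some $d\geq3$, and put $\Gamma=\pi_1(\partial M)$.
We may take $f$ to be smooth, and then it misses a closed $d$-disc $D\subset\partial M$.
Let $C$ be any compact contractible smooth $(d+2)$-manifold and $\gamma$ a smoothly
embedded circle in $\partial C$. Since $\partial C$ is orientable, we can identify a
tubular neighbourhood of $\gamma$ with $D\times S^1$ and form
\[
C_\gamma=C\cup_{D\times S^1}(M\times S^1).
\]
This manifold is contractible, because $M$ deformation retracts onto $D$. Its boundary is
the union of $\partial C-(\operatorname{int}D\times S^1)$ and
$(\partial M-\operatorname{int}D)\times S^1$ along $\partial D\times S^1$. As $\partial D$
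is simply connected, van Kampen's theorem shows that the two deletions do not change the
fundamental groups, and that $\pi_1(\partial C_\gamma)$ is the pushout of
\[
\pi_1(\partial C)\xleftarrow{\ \gamma\ }\Z\longrightarrow\Gamma\times\Z,
\]
where the right arrow is the inclusion of the second factor.

We use this construction twice. Taking $C$ to be a disc produces a contractible
$(d+2)$-manifold whose boundary has fundamental group $\Gamma$. Now take $C$ to be that
manifold, and let $\gamma$ represent an element of infinite order in
$\Gamma\supseteq\Z^{d-1}$. This time both arrows are injective, so $\Gamma\times\Z$ embeds
in the pushout. Therefore
\[
f\times\mathrm{id}\colon T^{d-1}\times S^1\to
(\partial M-\operatorname{int}D)\times S^1\subset\partial C_\gamma
\]
is $\pi_1$-injective, which completes the induction.
\end{proof}

The second lemma adapts the argument behind Dranishnikov's inequality
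$\cat(Y\times Z)\leq TC(Y\vee Z)$ \cite[Theorem 3.6]{Dr}; compare also \cite{GLO}.

\begin{lemma}\label{lem:double}
Let $F$ be a closed connected smooth $d$-manifold, $d\geq3$, which admits a
$\pi_1$-injective map from $T^r$ with $r<d$. Then $TC(F\#F)\geq2r+1$.
\end{lemma}

\begin{proof}
The map can be made to miss a disc, so it yields maps $f_1,f_2\colon T^r\to F\#F$, one into
each summand. Let $U\subseteq(F\#F)^2$ be compressible into the diagonal, and set
$U'=(f_1\times f_2)^{-1}(U)$. If $(\alpha,\beta)$ is a loop in $U'$, then $f_1\alpha$ and
$f_2\beta$ are freely homotopic. Thus they represent conjugate elements of different
factors of $\pi_1(F\#F)=\pi_1(F)*\pi_1(F)$. Projecting onto the factors shows that both
elements are trivial, so $\alpha$ and $\beta$ are null-homotopic in $T^r$.

It follows that the inclusion $U'\to T^{2r}$ lifts to the universal cover $\R^{2r}$, and
hence is null-homotopic. Pulling back a cover of $(F\#F)^2$ by compressible sets, we obtain
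$TC(F\#F)\geq\cat(T^{2r})=2r+1$.
\end{proof}

The last step, from a contractible manifold to an action, is the classical one used in
\cite[Example 4.3]{BK}.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $M$ from Lemma~\ref{lem:torus} with $d=n-2$, and let $N$ be a boundary connected sum
of two copies of $M$. Let $G$ act on the contractible manifold $N\times D^2$ by rotating
the disc, and smooth the corners equivariantly. The boundary
$(N\times S^1)\cup(\partial N\times D^2)$ is simply connected by van Kampen's theorem. A
compact contractible smooth manifold of dimension at least $6$ with simply connected
boundary is diffeomorphic to a disc \cite[\S9]{Mi}. So the boundary of $N\times D^2$ is
$S^n$, and $G$ acts on it smoothly with fixed point set
$\partial N=\partial M\#\partial M$. This is a homology $(n-2)$-sphere, and in particular
it is connected. By Lemma~\ref{lem:double} with $r=n-3$ we have
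$TC(\partial N)\geq2n-5$, and \eqref{eq:lowerE} and \eqref{eq:lowerI} finish the proof.
\end{proof}

\end{document}
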